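\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem*{deft}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\newcommand{\bc}{\mathbb C}
\newcommand{\bn}{\mathbb N}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Nl}{\mathsf{N}}
\newcommand{\Com}{\Delta}
\newcommand{\Cou}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Automatic norm-continuity of convolution semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Lindsay and Skalski, weak continuity implies norm-continuity for
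convolution semigroups of states on a $C^*$-bialgebra of discrete type.
We determine how far the hypotheses on the algebra, and on the functionals, can be relaxed.
A separable $C^*$-bialgebra has this automatic continuity property precisely when its
counit is isolated; without separability, the property is not determined by the
$C^*$-algebra and its counit.
When the counit is isolated, positivity may be replaced by the condition
$\liminf_{t\to0^+}\|\la_t\|<2$, and the constant is optimal on every countably infinite
discrete quantum group.
Behind these results lie two sharp dichotomies, valid on all $C^*$-bialgebras:
a zero--one law for functionals and a zero--two law for states.
\end{abstract}

\maketitle

\section*{Introduction}

A L\'evy process on a discrete group has to wait before it moves, and is therefore a
compound Poisson process. In analytic terms, its convolution semigroup is continuous in
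total variation (\cite{Hey}). Lindsay and Skalski found a noncommutative form of this
fact. If a $C^*$-bialgebra is of discrete type, that is, a $c_0$-direct sum of matrix
algebras, then each weakly continuous convolution semigroup of states on it is
norm-continuous (\cite{LS}, Theorem 4.2).

For quantum groups more is now known. Skalski and Viselter showed that the universal
$C^*$-algebra of a second countable locally compact quantum group has this automatic
continuity property if and only if the dual quantum group has Property~(T)
(\cite{SkV}, Theorem 4.6). This extends work on duals of groups (\cite{AkW}) and on compact
quantum groups (\cite{Kye}); for recent refinements see~\cite{Vis}. Their construction of
a semigroup with unbounded generator goes through Dirichlet forms, and so depends on the
Haar weight and the unitary antipode. Neither is available on a general $C^*$-bialgebra.
Moreover, all of these results concern positive functionals.

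Here we work with an arbitrary $C^*$-bialgebra, with counit $\Cou$, and an arbitrary weakly
continuous convolution semigroup of functionals $(\la_t)_{t\geq0}$ on it. We show that,
unless the semigroup is norm-continuous, the counit carries at most half of the mass of
$\la_t$, and $\|\la_t-\Cou\|\geq1$, for \emph{all} small $t>0$ (Theorem~\ref{zeroone}).
For states the second alternative improves to $\|\la_t-\Cou\|=2$ for all but countably many
$t$ (Theorem~\ref{zerotwo}).

Call the counit isolated if its support projection lies in the algebra, as it does for
discrete type. In that case a weakly continuous convolution semigroup of functionals is
norm-continuous if and only if
\[
\liminf_{t\to0^+}\|\la_t\|<2
\]
(Theorem~\ref{two}), and the constant cannot be raised (Proposition~\ref{sharp}).
Conversely, every separable $C^*$-bialgebra whose counit is not isolated carries a weakly
continuous convolution semigroup of states with $\|\la_t-\Cou\|=2$ for all $t>0$. This
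identifies the separable $C^*$-bialgebras for which the conclusion of Lindsay and Skalski
holds (Theorem~\ref{main}). Finally, we show that in the nonseparable case there can be no
criterion involving only the $C^*$-algebra and its counit (Theorem~\ref{nonsep}).

\section{Preliminaries}

\emph{Throughout, $\B$ is a $C^*$-bialgebra} in the sense of~\cite{LS}. Thus $\B$ is a
$C^*$-algebra with a coassociative nondegenerate $*$-homomorphism
$\Com:\B\to M(\B\ot\B)$ and a character $\Cou$ such that
$(\id\ot\Cou)\Com=\id=(\Cou\ot\id)\Com$; tensor products are spatial.
Functionals are extended normally to $\B^{**}$ without change of notation. On
$M(\B)\subset\B^{**}$ this gives the strict extension. Under the product
$\mu\star\nu=(\mu\ot\nu)\Com$, the dual $\B^*$ is a Banach algebra with identity $\Cou$, and
the product of two states is a state. The maps $L_\mu=(\mu\ot\id)\Com$ and
$R_\nu=(\id\ot\nu)\Com$ from $\B$ to $M(\B)$ satisfy
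\begin{equation}\label{slices}
\mu\star\nu=\mu\circ R_\nu=\nu\circ L_\mu .
\end{equation}

A \emph{convolution semigroup} is a family $(\la_t)_{t\geq0}$ in $\B^*$ with $\la_0=\Cou$ and
$\la_{s+t}=\la_s\star\la_t$. It is \emph{weakly continuous}, respectively
\emph{norm-continuous}, if $\la_t\to\Cou$ pointwise, respectively in norm, as $t\to0^+$.
Unless otherwise stated, `pointwise' means pointwise on $\B$.

Let $\Omega\in\B^{**}$ be the support projection of $\Cou$. It is central,
$b\Omega=\Cou(b)\Omega$ for $b\in\B$, and $1-\Omega$ is the ultraweak limit of any
approximate unit of $\Ker\Cou$. For $\mu\in\B^*$ put $\mu^\circ=\mu((1-\Omega)\,\cdot\,)$.
Then
\begin{equation}\label{split}
\mu=\mu(\Omega)\Cou+\mu^\circ
\ \text{ and }\
\|z\Cou+\mu^\circ\|=|z|+\|\mu^\circ\|,\quad z\in\bc .
\end{equation}
If $\mu$ is a state then $\mu^\circ$ is positive and
\begin{equation}\label{dist}
\|\mu-\Cou\|=2\big(1-\mu(\Omega)\big).
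\end{equation}

We use the following fact (\cite{LS}, Proposition 1.1): if a net of states on a
$C^*$-algebra converges pointwise to a state, then the convergence also holds pointwise on
the multiplier algebra.

\begin{lem}\label{basic}
\textup{(a)} For positive $\mu\in\B^*$,
\[
\mu(\Omega)=\inf\{\mu(a):a\in\B_+,\ \Cou(a)=1\}.
\]
In particular, $\mu\mapsto\mu(\Omega)$ is upper semicontinuous for pointwise convergence of
positive functionals.

\textup{(b)} Convolution is jointly continuous on the set of states, for pointwise
convergence.
\end{lem}

\begin{proof}
(a) If $a\in\B_+$ and $\Cou(a)=1$ then $a\geq a\Omega=\Omega$. For such an $a$, and an
approximate unit $(e_i)$ of $\Ker\Cou$, the elements $a(1-e_i)a$ are again of this kind and
converge ultraweakly to $a\Omega a=\Omega$.

(b) If $\mu_i\to\mu$ and $\nu_i\to\nu$ pointwise, all of these being states, then
$\mu_i\ot\nu_i\to\mu\ot\nu$ on simple tensors, hence on $\B\ot\B$, and hence on
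$M(\B\ot\B)\supset\Com(\B)$.
\end{proof}

\begin{deft}
The counit is \emph{isolated} if $\Omega\in\B$, so that $\B=\bc\Omega\oplus\Ker\Cou$. It is
\emph{exposed} if there is a positive contraction $h\in\B$ such that $\Cou$ is the one and
only state taking the value $1$ at $h$.
\end{deft}

A character of a $c_0$-direct sum of matrix algebras is supported by a one-dimensional
summand, so for discrete type the counit is isolated. An isolated counit is exposed, by
$h=\Omega$.

\begin{lem}\label{isol}
\textup{(a)} If $\Cou$ is not isolated then it is the pointwise limit of a net of states
vanishing at $\Omega$.

\textup{(b)} If $\B$ is separable then $\Cou$ is exposed.
\end{lem}

\begin{proof}
Fix a positive contraction $a\in\B$ with $\Cou(a)=1$. We may assume that $\B\neq\bc$.

(a) The states vanishing at $\Omega$ are the normal states of $(1-\Omega)\B^{**}$. Suppose
that $\Cou$ is not in the pointwise closure of this convex set. The Hahn--Banach Theorem
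gives a selfadjoint $b\in\B$ and a real $r<\Cou(b)$ with $b(1-\Omega)\leq r(1-\Omega)$. The
positive part of $b-r1$ is then $(\Cou(b)-r)\Omega$. Thus $\Omega\in\B+\bc1$, and so
$\Omega=a\Omega\in\B$.

(b) Let $c$ be a strictly positive contraction in $\Ker\Cou$ and put $h=a(1-c)a$. Then
$0\leq h\leq a^2\leq1$ and $\Cou(h)=1$. If a state $\omega$ satisfies $\omega(h)=1$ then
$\omega(a^2)=1$, so $a$ fixes the GNS vector of $\omega$, and therefore $\omega(c)=0$. Hence
$\omega$ vanishes on $\Ker\Cou$, that is, $\omega=\Cou$.
\end{proof}

The next result is what allows us to do without positivity in Section~\ref{functionals}.

\begin{prop}\label{finite}
Let $\Gamma$ be a norm-bounded abelian group of invertible elements of $\B^*$, generated by a
sequence $(u_k)_{k\geq1}$. Suppose that, for each $k$, the spectrum of $u_k$ lies in a
half-plane $\{z:\re(\overline{\zeta_k}z)>0\}$, where $|\zeta_k|=1$. Then the linear span of
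$\Gamma$ is finite dimensional.
\end{prop}

\begin{proof}
The closed linear span $\mathcal A$ of $\Gamma$ is a commutative unital Banach algebra. Since
$\Gamma$ is bounded, characters of $\mathcal A$ are unimodular on $\Gamma$. Restriction thus
identifies them with the points of a closed subset $E$ of the compact metrisable group
$\widehat\Gamma$ dual to the discrete group $\Gamma$. The spectrum of $u_k$ in $\mathcal A$
lies in the unit circle, so it has empty interior and equals the spectrum in $\B^*$. Hence
\[
\eta(u_k)=\zeta_k\exp(i\theta_k(\eta)),\quad\eta\in E,
\]
for continuous functions $\theta_k:E\to(-\pi/2,\pi/2)$, which together separate the points
of $E$. The main task is to show that $E$ is finite.

Let $\mathsf m$ be an invariant mean on $\Gamma$, let $\Nl$ be the $C^*$-algebra of bounded
functions $\Gamma\to\B^{**}$, and define $\Phi\in\Nl^*$ by
\[
\Phi(f)=\mathsf m\big(u\mapsto u(f(u))\big).
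\]
For $\eta\in\widehat\Gamma$ and $a\in\B^{**}$, write $\overline\eta a\in\Nl$ for the function
$u\mapsto\overline{\eta(u)}a$. We claim that
\begin{equation}\label{support}
\Phi(\overline\eta a)\neq0\ \text{ implies }\ \eta\in E.
\end{equation}
Indeed, $\psi(\mu)=\mathsf m\big(u\mapsto\overline{\eta(u)}(\mu\star u)(a)\big)$ defines a
bounded functional on $\mathcal A$ with $\psi(\Cou)=\Phi(\overline\eta a)$. Invariance of
$\mathsf m$ gives $\psi(v)=\eta(v)\psi(\Cou)$ for $v\in\Gamma$. Thus $\psi/\psi(\Cou)$ is a
character of $\mathcal A$ extending $\eta$.

Suppose that $E$ is infinite. Its set $E'$ of accumulation points is then compact and
nonempty. Choose $\chi\in E'$ at which the continuous function
$q=\sum_k2^{-k}\theta_k^2$ attains its maximum over $E'$, and distinct points
$\chi_j\in E\setminus\{\chi\}$ converging to $\chi$. Characters of $\mathcal A$ are
contractive, so the Hahn--Banach Theorem gives contractions $a_j\in\B^{**}$ with
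$u(a_j)=\chi_j(u)$ for all $u\in\Gamma$. The contractions $g_j=\overline{\chi_j}a_j\in\Nl$
satisfy $\Phi(g_j)=1$. Let $x\in\Nl^{**}$ be their ultraweak limit along a free ultrafilter
$\mathcal U$. Then $\|x\|\leq1$ and $\Phi(x)=1$.

Assign to the letters $g_j,g_j^*,x,x^*$ the frequencies
$\chi_j,\overline{\chi_j},\chi,\overline\chi$ respectively, and to a word $W$ in these
letters the product of the frequencies of its letters. Then
\begin{equation}\label{words}
\Phi(W)\neq0\ \text{ implies that the frequency of $W$ lies in $E$.}
\end{equation}
We prove this by induction on the number of occurrences of $x$ and $x^*$. If there are none,
it is~\eqref{support}. Otherwise form $W_j$ by replacing one occurrence of $x$ by $g_j$, or of
$x^*$ by $g_j^*$. The adjoint is ultraweakly continuous and multiplication is separately so,
whence $\Phi(W_j)\to\Phi(W)$ along $\mathcal U$. The frequency of $W_j$ therefore lies in $E$
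for infinitely many $j$. These frequencies converge to that of $W$, and $E$ is closed.

Now $\|x(1-x^*x)^n\|^2\leq\sup_{0\leq r\leq1}r(1-r)^{2n}\to0$, whereas $\Phi(x)=1$.
Expanding the power, we find that $\Phi(xx^*xy)\neq0$ for some $y=(x^*x)^m$ with $m\geq0$.
Taking limits along $\mathcal U$ as above, we may fix an index $j$ for which both
$\Phi(g_jx^*xy)$ and $\Phi(xg_j^*xy)$ are nonzero. In the same way,
\[
\Phi(g_jx^*g_ly)\neq0\ \text{ and }\ \Phi(xg_j^*g_ly)\neq0
\]
for infinitely many $l$. By~\eqref{words}, $E$ contains $\chi_j\overline\chi\chi_l$ and
$\chi\overline{\chi_j}\chi_l$ for these $l$. As the $\chi_l$ are distinct and tend to $\chi$,
both $\chi_j$ and $\chi':=\chi^2\overline{\chi_j}$ belong to $E'$.

For each $k$, the numbers $\theta_k(\chi_j)+\theta_k(\chi')$ and $2\theta_k(\chi)$ lie in
$(-\pi,\pi)$ and are congruent modulo $2\pi$, so they are equal. Consequently
\[
q(\chi_j)+q(\chi')-2q(\chi)=2\sum_k2^{-k}\big(\theta_k(\chi_j)-\theta_k(\chi)\big)^2>0,
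\]
contrary to the choice of $\chi$. Thus $E$ is finite.

Take an element of $\mathcal A$ separating the finitely many characters, and let
$(p_\eta)_{\eta\in E}$ be its Riesz idempotents. For $u\in\Gamma$, the element
$\overline{\eta(u)}\,u\star p_\eta$ of the unital algebra $\mathcal A\star p_\eta$ has
spectrum $\{1\}$, and its positive and negative powers are uniformly bounded. By Gelfand's
theorem (\cite{Gel}, Satz 1) such an element is the identity. Therefore
$u=\sum_{\eta\in E}\eta(u)p_\eta$ for all $u\in\Gamma$.
\end{proof}

\begin{rem}
For measure algebras of abelian groups, rigidity of this kind goes back to Beurling and Helson
(\cite{BeH}) and to Cohen (\cite{Coh}). The use of weak limits of characters, and of products
of such limits, is borrowed from that theory (\cite{AmI}, \cite{HMP}). In the proof above no
group underlies $\B$. All that is used is that a unital Banach algebra is, as a Banach space,
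the dual of a $C^*$-algebra.
\end{rem}

\section{Convolution semigroups of functionals on $C^*$-bialgebras}\label{functionals}

The classical zero--one law says that a semigroup $(T_t)$ in a unital Banach algebra which is
not norm-continuous satisfies $\limsup_{t\to0^+}\|T_t-1\|\geq1$ (see~\cite{CEP}). In general
the upper limit cannot be replaced by a lower one. For example, the $C_0$-group of diagonal
operators $T_t=\mathrm{diag}(e^{2\pi i\,n!\,t})_{n\geq1}$ on $c_0$ has unbounded generator,
although $\|T_{1/k!}-1\|\leq2\pi/k$. Convolution semigroups cannot behave like this.

\begin{tw}\label{zeroone}
Let $(\la_t)_{t\geq0}$ be a weakly continuous convolution semigroup of functionals on $\B$
which is not norm-continuous. Then there is $\delta>0$ such that
\[
|\la_t(\Omega)|\leq\tfrac12\|\la_t\|
\ \text{ and }\
\|\la_t-\Cou\|\geq1,\quad0<t<\delta .
\]
\end{tw}

\begin{proof}
By~\eqref{split} the first inequality reads $|\la_t(\Omega)|\leq\|\la_t^\circ\|$. It implies
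the second, since $\|\la_t-\Cou\|=|\la_t(\Omega)-1|+\|\la_t^\circ\|$. Suppose therefore that
there are positive times $t_k\downarrow0$ with
\[
\|\la_{t_k}-c_k\Cou\|<|c_k|,\ \text{ where }c_k:=\la_{t_k}(\Omega).
\]
We show that the semigroup is norm-continuous.

By the Uniform Boundedness Principle, $\|\la_t\|$ is bounded along every null sequence of
times. It is therefore bounded near $0$, and so on bounded intervals. Let $\mathcal C$ be a
maximal commutative subalgebra of $\B^*$ containing the semigroup. It is closed, and spectra
in $\mathcal C$ and in $\B^*$ agree. Since $\|c_1^{-1}\la_{t_1}-\Cou\|<1$, the logarithmic
series provides $\gamma\in\mathcal C$ with $\exp_\star(t_1\gamma)=\la_{t_1}$. Put
\[
w_t=\la_t\star\exp_\star(-t\gamma),\quad t\geq0.
\]
This semigroup has $w_{t_1}=\Cou$, so it extends to a periodic group $(w_t)_{t\in\br}$. Let $C$
be a common bound for $\|w_t\|$ on $\br$ and $\|\la_t\|$ on $[0,t_1]$. As
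$\|w_t-\la_t\|\to0$ when $t\to0^+$, the semigroup $(w_t)_{t\geq0}$ is weakly continuous, and
it suffices to prove that it is norm-continuous.

Set $\zeta_k=c_k/|c_k|$ and $r_k=e^{t_k\|\gamma\|}-1$. Let $\varphi$ be a character of
$\mathcal C$ and put $z=\varphi(\la_{t_k})$. Then $|\varphi(w_{t_k})|=1$ and
$|z-\varphi(w_{t_k})|\leq r_k$. Also $|z-c_k|<|c_k|$, in other words
$|z|^2<2\re(\overline{c_k}z)$. Since $|c_k|\leq C$, it follows that
\[
\re\big(\overline{\zeta_k}\varphi(w_{t_k})\big)\geq\frac{(1-r_k)^2}{2C}-r_k>0,
\quad k\geq k_0,
\]
where $k_0$ does not depend on $\varphi$.

Let $T$ be the dense subgroup of $\br$ generated by $\{t_k:k\geq k_0\}$. By
Proposition~\ref{finite}, $\{w_s:s\in T\}$ spans a finite dimensional space. On such a space
pointwise convergence implies norm convergence, so
\[
d(t):=\sup\{\|w_s-\Cou\|:s\in T,\ 0<s<t\}\to0\ \text{ as }t\to0^+.
\]
For any $t>0$ and $s\in T\cap(0,t)$,
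\[
\|w_t-w_{t-s}\|=\|w_{t-s}\star(w_s-\Cou)\|\leq Cd(t).
\]
As $s$ increases to $t$ within $T$, $w_{t-s}\to\Cou$ pointwise. Hence
$\|w_t-\Cou\|\leq Cd(t)$, which completes the proof.
\end{proof}

\begin{rems}
Both constants are optimal. On $\B=c_0(\bz)$ consider the familiar binomial semigroup
\[
\la_t=(\delta_0-\delta_1)^{\star t}:=\sum_{k\geq0}(-1)^k\binom tk\delta_k .
\]
For $0<t\leq1$ it has $\la_t(\Omega)=1$, $\|\la_t\|=2$ and $\|\la_t-\Cou\|=1$. It is weakly
continuous because $\binom tk\to0$ as $t\to0^+$, for each $k\geq1$.

For positive or real contractive $C_0$-semigroups on $\ell^1$, invertibility at a single
positive time already forces norm-continuity. This is part of the recent solution of Kendall's
Markov group conjecture; see~\cite{Gre} and the work of Kmita and Lizama discussed there.
Theorem~\ref{zeroone} assumes neither positivity nor contractivity, and does not require $\B^*$
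to be an $\ell^1$-space.
\end{rems}

\section{Convolution semigroups of states on $C^*$-bialgebras}

For states, the gap in Theorem~\ref{zeroone} widens as far as it can. We need a standard
estimate for lazy random walks (cf.~\cite{FoW}).

\begin{lem}\label{lazy}
For each $\alpha\in(0,1)$ there is a null sequence $(d_n)$ such that
$\|\mu^{\star(n+1)}-\mu^{\star n}\|\leq d_n$ for all $n\geq0$ and all states $\mu$ with
$\mu(\Omega)\geq\alpha$.
\end{lem}

\begin{proof}
Write $\mu=\alpha\Cou+(1-\alpha)\rho$ for a state $\rho$. Put
$\beta_j=\binom nj(1-\alpha)^j\alpha^{n-j}$, interpreted as $0$ unless $0\leq j\leq n$. Then
\[
\mu^{\star(n+1)}-\mu^{\star n}
=(1-\alpha)\sum_{j=0}^{n+1}(\beta_{j-1}-\beta_j)\rho^{\star j}.
\]
The binomial distribution is unimodal, so this has norm at most $d_n:=2\max_j\beta_j$, which
tends to $0$ as $n\to\infty$.
\end{proof}

\begin{tw}\label{zerotwo}
Let $(\la_t)_{t\geq0}$ be a weakly continuous convolution semigroup of states on $\B$ which is
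not norm-continuous. Then $\lim_{t\to0^+}\|\la_t-\Cou\|=2$, and $\|\la_t-\Cou\|=2$ for all but
countably many $t$.
\end{tw}

\begin{proof}
Put $p(t)=\la_t(\Omega)$. By~\eqref{dist} we must show that $p(s)\to0$ as $s\to0^+$ and that
$p$ vanishes off a countable set. For fixed $t>0$ we have
$\la_{t+s}=p(t)\la_s+\la_t^\circ\star\la_s$, where $\la_t^\circ$ is a nonnegative multiple of a
state. By Lemma~\ref{basic}(b), $\la_t^\circ\star\la_s\to\la_t^\circ$ pointwise as $s\to0^+$.
Since $\la_t^\circ(\Omega)=0$, Lemma~\ref{basic}(a) gives
$(\la_t^\circ\star\la_s)(\Omega)\to0$. Thus
\begin{equation}\label{mult}
\lim_{s\to0^+}\big(p(t+s)-p(t)p(s)\big)=0,\quad t>0.
\end{equation}

Suppose that $p(s_k)\to l>0$ for some positive $s_k\to0$. We may assume that $p(s_k)\geq l/2$
for all $k$. Fix $t>0$ with $p(t)>0$ and put $n_k=\lfloor t/s_k\rfloor$. By Lemma~\ref{lazy},
with $\alpha=l/2$,
\[
\|\la_{t+s_k}-\la_t\|
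=\big\|\la_{t-n_ks_k}\star\big(\la_{s_k}^{\star(n_k+1)}-\la_{s_k}^{\star n_k}\big)\big\|
\leq d_{n_k}\to0 .
\]
Hence $p(t+s_k)\to p(t)$, whereas~\eqref{mult} gives $p(t+s_k)\to p(t)l$. Therefore $l=1$, that
is, $\|\la_{s_k}-\Cou\|\to0$. This contradicts Theorem~\ref{zeroone}, so $p(s)\to0$ as
$s\to0^+$.

Now~\eqref{mult} shows that $p(t+s)\to0$ as $s\to0^+$, for every $t>0$. Each point of the set
$D_m=\{t>0:p(t)\geq1/m\}$ is thus the left endpoint of a nonempty open interval missing $D_m$.
These intervals are mutually disjoint, so $D_m$ is countable for each $m\in\bn$.
\end{proof}

\begin{rems}
Since $p(t+s)\geq p(t)p(s)$, the exceptional set $\{t>0:\|\la_t-\Cou\|<2\}$ is closed under
addition. There is no further restriction on it. Given a nonempty countable additive
subsemigroup $D$ of $(0,\infty)$, let $\mu$ be a probability measure on $D$ charging every
point. The measures $\la_t=\delta_{-t}\star\exp_\star(t(\mu-\delta_0))$ on $\br$ form a weakly
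continuous semigroup, and for $t>0$ the measure $\la_t$ charges $0$ exactly when $t\in D$.

On Euclidean space the theorem follows from the classical description of L\'evy processes whose
laws have atoms (\cite{Sat}, Section 27); for locally compact groups compare~\cite{Jan}. Those
results are phrased in terms of the L\'evy measure. The direct study of the function $p$ is in
the spirit of Kingman's theory of regenerative phenomena (\cite{Kin}).
\end{rems}

\section{Convolution semigroups on $C^*$-bialgebras with isolated counit}

If the counit is isolated then weak continuity gives $\la_t(\Omega)\to1$. For states,
norm-continuity then follows at once from~\eqref{dist}; this corresponds to the easy half of
Theorem 4.6 of~\cite{SkV}. For general functionals we obtain the following.

\begin{tw}\label{two}
Suppose that the counit of $\B$ is isolated, for example that $\B$ is of discrete type. A weakly
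continuous convolution semigroup of functionals $(\la_t)_{t\geq0}$ on $\B$ is norm-continuous if
and only if $\liminf_{t\to0^+}\|\la_t\|<2$.
\end{tw}

\begin{proof}
If the semigroup is norm-continuous then $\|\la_t\|\to1$. If it is not, Theorem~\ref{zeroone}
gives $\|\la_t\|\geq2|\la_t(\Omega)|$ for small $t>0$, and $\la_t(\Omega)\to1$ because
$\Omega\in\B$.
\end{proof}

The converse is contained in our main result. Recall that its hypothesis holds whenever $\B$ is
separable.

\begin{tw}\label{main}
Suppose that the counit of $\B$ is exposed. Then the following are equivalent:
\begin{enumerate}
\item[(i)] the counit is isolated;
\item[(ii)] every weakly continuous convolution semigroup of functionals on $\B$ with
$\liminf_{t\to0^+}\|\la_t\|<2$ is norm-continuous;
\item[(iii)] every weakly continuous convolution semigroup of states on $\B$ is norm-continuous;
\item[(iv)] no weakly continuous convolution semigroup of states on $\B$ satisfies
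$\|\la_t-\Cou\|=2$ for all $t>0$.
\end{enumerate}
\end{tw}

\begin{proof}
Theorem~\ref{two} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are
clear. Assume that (i) fails, and let $h$ expose $\Cou$. We first show that (iii) fails, by
adding independent Poisson jumps one at a time, and then deduce that (iv) fails.

We choose recursively states $\omega_1,\omega_2,\dots$ vanishing at $\Omega$, the first being
arbitrary. Given $\omega_1,\dots,\omega_n$, put $\sigma_n=\omega_1+\dots+\omega_n$ and
\[
\la^{(n)}_t=\exp_\star\big(t(\sigma_n-n\Cou)\big)
=e^{-nt}\sum_{k\geq0}\frac{t^k}{k!}\sigma_n^{\star k},\quad t\geq0.
\]
This is a norm-continuous convolution semigroup of states. The term $k=1$ shows that
$\la^{(n)}_{1/n}(1-\Omega)\geq e^{-1}>1/3$. By Lemma~\ref{basic}(a) there is therefore
$a_n\in\B_+$ with
\begin{equation}\label{an}
\Cou(a_n)=1\ \text{ and }\ \la^{(n)}_{1/n}(a_n)<2/3.
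\end{equation}
The set $\{\la^{(n)}_t:0\leq t\leq n\}$ is norm-compact, so an approximate unit of $\B$ contains
a positive contraction $b_n$ with
\begin{equation}\label{bn}
\la^{(n)}_t(b_n)>1-2^{-n},\quad0\leq t\leq n.
\end{equation}
Put $F_n=\{h,a_1,b_1,\dots,a_n,b_n\}$.

If a state $\omega$ is taken as $\omega_{n+1}$ then, for $b\in\B$ and $0\leq t\leq n$,
\[
\big|\la^{(n+1)}_t(b)-\la^{(n)}_t(b)\big|\leq
\sum_{k\geq0}\frac{n^k}{k!}
\big|(\sigma_n+\omega)^{\star k}(b)-(\sigma_n+\Cou)^{\star k}(b)\big| .
\]
The $k$th term is at most $2\|b\|n^k(n+1)^k/k!$, so the series converges uniformly in $\omega$.
By Lemma~\ref{basic}(b), each term tends to $0$ as $\omega\to\Cou$ pointwise.
Lemma~\ref{isol}(a) thus allows us to choose $\omega_{n+1}$, vanishing at $\Omega$, so that the
series is at most $2^{-n-4}$ for each $b\in F_n$. This completes the recursion.

Let $\la_t$ be the pointwise limit of $(\la^{(n)}_t)_{n\geq1}$ along a fixed free ultrafilter.
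It is a positive functional of norm at most one, $\la_0=\Cou$, and
\begin{equation}\label{close}
\big|\la_t(b)-\la^{(n)}_t(b)\big|\leq2^{-n-3},\quad b\in F_n,\ 0\leq t\leq n.
\end{equation}
By~\eqref{bn} and~\eqref{close}, $\la_t(b_n)\to1$ as $n\to\infty$, so each $\la_t$ is a state.
Lemma~\ref{basic}(b) now shows that $(\la_t)_{t\geq0}$ is a convolution semigroup.

Taking $b=h$ in~\eqref{close} gives $\liminf_{t\to0^+}\la_t(h)\geq1-2^{-n-3}$ for every $n$. Any
pointwise cluster point of $\la_t$, as $t\to0^+$, is therefore a positive functional of norm at
most one with value $1$ at $h$, and so equals $\Cou$. By compactness, the semigroup is weakly
continuous. It is not norm-continuous, since~\eqref{an} and~\eqref{close} give
\[
\la_{1/n}(\Omega)\leq\la_{1/n}(a_n)<\tfrac23+\tfrac1{16}<\tfrac34,\quad n\geq1.
\]

It remains to remove the exceptional times allowed by Theorem~\ref{zerotwo}, which we do by
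subordination. Let $(\pi_t)_{t\geq0}$ be the convolution semigroup of gamma distributions on
$[0,\infty)$. Thus $\pi_t$ is absolutely continuous for $t>0$, and tends weakly to
$\pi_0=\delta_0$ as $t\to0^+$. For $m\in M(\B)$, the function $s\mapsto\la_s(m)$ is
right-continuous, by Lemma~\ref{basic}(b) and the fact recalled before it. We may therefore
define states on $M(\B)$ by
\[
\kappa_t(m)=\int\la_s(m)\,\pi_t(ds),\quad t\geq0.
\]
By dominated convergence $\kappa_t(b_n)\to1$, so $\kappa_t|_\B$ is a state. A state on an ideal
has only one state extension, so $\kappa_t$ is the strict extension of $\kappa_t|_\B$. Applying
\eqref{slices} in each variable in turn, we get
\[
(\kappa_s\star\kappa_t)(b)=\iint\la_{u+v}(b)\,\pi_s(du)\pi_t(dv)=\kappa_{s+t}(b),
\quad b\in\B.
\]
Hence $(\kappa_t)_{t\geq0}$ is a convolution semigroup of states on $\B$. It is weakly
continuous because $\pi_t\to\delta_0$.

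Finally, the powers $h^n$ decrease to a projection $P\geq\Omega$ in $\B^{**}$. A normal state
supported by $P-\Omega$ would differ from $\Cou$ and take the value $1$ at $h$, so $P=\Omega$.
Dominated convergence and Theorem~\ref{zerotwo} give
\[
\kappa_t(\Omega)=\lim_{n\to\infty}\int\la_s(h^n)\,\pi_t(ds)=\int\la_s(\Omega)\,\pi_t(ds)=0,
\quad t>0.
\]
By~\eqref{dist}, (iv) fails.
\end{proof}

\begin{rem}
Let $\B$ be the universal $C^*$-algebra of a locally compact quantum group. The dual has
Property~(T) if and only if every net of states tending to $\Cou$ pointwise does so in norm
(\cite{DSV}, Theorem 6.1). By~\eqref{dist} and Lemma~\ref{isol}(a), this says that $\Cou$ is
isolated. For second countable quantum groups, the equivalence (i)$\Leftrightarrow$(iii) is
thus due to Skalski and Viselter (\cite{SkV}), whose semigroup is moreover invariant under the
unitary antipode.
\end{rem}

The next result applies to every countably infinite discrete quantum group. On each of these,
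therefore, the inequality in Theorem~\ref{two} cannot be relaxed even to
$\sup_{t\leq1}\|\la_t\|\leq2$.

\begin{prop}\label{sharp}
Suppose that $\B$ is separable and nonunital, and that $(\B\ot1)\Com(\B)$ and
$(1\ot\B)\Com(\B)$ are total subsets of $\B\ot\B$. Then there is a weakly continuous
convolution semigroup of functionals on $\B$ with $\|\la_t-\Cou\|=1$ for $0<t\leq1$.
\end{prop}

\begin{proof}
Let $\mu$ be a faithful state on $\B$; it is then also faithful on $M(\B)$. The absolutely
convergent series
\[
\la_t=\sum_{k\geq0}(-1)^k\binom tk\mu^{\star k},\quad t\geq0,
\]
define a convolution semigroup, by Vandermonde's identity. Let $0<t\leq1$. The coefficients with
$k\geq1$ are nonpositive and sum to $-1$, so $\sigma_t:=\Cou-\la_t$ is a state commuting with
$\mu$. In the series for $\la_{1+t}$, the coefficients with $k\geq2$ are nonnegative and sum to
$t$. Hence
\[
\|\sigma_t-\mu\star\sigma_t\|=\|\la_1-\la_{1+t}\|\leq2t.
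\]

We must show that $\sigma_t\to0$ pointwise as $t\to0^+$. Since $(\B\ot1)\Com(\B)$ and
$(1\ot\B)\Com(\B)$ lie in $\B\ot\B$, all the maps $L_\nu$ and $R_\nu$ leave $\B$ invariant
(\cite{LS}, Proposition 3.1). A nonzero cluster point of $(\sigma_t)$ would therefore, after
normalisation, be a state $\sigma$ with $\mu\star\sigma=\sigma=\sigma\star\mu$. We exclude this
by the argument of Woronowicz and Van Daele for the existence of Haar states (see~\cite{VDa}).

Let $a\in\B$, and put $b=R_\sigma(a)\in\B$ and $d=\Com(b)-b\ot1$. Then
$R_\mu(b)=R_{\mu\star\sigma}(a)=b$, so
\[
(\sigma\ot\mu)(d^*d)=(\sigma\star\mu)(b^*b)-2\re\sigma(b^*R_\mu(b))+\sigma(b^*b)=0.
\]
By faithfulness $(\sigma\ot\id)(d^*d)=0$. The Cauchy--Schwarz inequality gives
$(\sigma\ot\rho)((c\ot1)d)=0$ for all states $\rho$ and all $c\in\B$, that is,
\[
\big(\sigma\ot(\rho\star\sigma)\big)\big((c\ot1)\Com(a)\big)
=(\sigma\ot\sigma)\big((c\ot1)\Com(a)\big).
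\]
By totality $\rho\star\sigma=\sigma$ for all states $\rho$. Thus $\sigma(a)1=R_\sigma(a)\in\B$
for all $a\in\B$, which is impossible as $\B$ is nonunital.
\end{proof}

Multiplicativity of $\Com$ has been used only in the last proof. Theorems~\ref{zeroone},
\ref{zerotwo}, \ref{two} and~\ref{main} therefore hold equally for the $C^*$-hyperbialgebras
of~\cite{LS}, whose coproducts are strict completely positive maps with unital strict extension.

\section{Commutative and cocommutative cases}

Let $H$ be a locally compact Hausdorff monoid, with jointly continuous product and identity
$e$, and let $\B=C_0(H)$. States are Radon probability measures, and
$\mu(\Omega)=\mu(\{e\})$. The counit is isolated when $e$ is an isolated point, and exposed when
$\{e\}$ is a $G_\delta$-set. Theorems~\ref{zerotwo} and~\ref{main} take the following form.

\begin{prop}
A weakly continuous convolution semigroup of probability measures on $H$ either is
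norm-continuous or charges $e$ at only countably many times. If $\{e\}$ is a $G_\delta$-set,
then all such semigroups are norm-continuous if and only if $e$ is an isolated point of $H$.
\end{prop}

Some countability assumption is needed in Theorem~\ref{main}. This can already be seen from the
group $C^*$-algebras of the uncountable groups with Property~(FH), but without Property~(T),
found by de Cornulier (\cite{Cor}). We now show that no other condition on the pair $(\B,\Cou)$
can take the place of (i) in general.

\begin{tw}\label{nonsep}
There are compact abelian monoids $H$ and $K$, and a homeomorphism $H\to K$ preserving the
identity element, such that all weakly continuous convolution semigroups of probability measures
on $H$ are norm-continuous, whereas this fails on $K$.
\end{tw}

\begin{proof}
Regard the cardinal $\mathfrak c$ of the continuum as an initial ordinal, and let
$K=[0,\infty]^{\mathfrak c}$ under coordinatewise addition. The point masses at the constant
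families $(t)_{\alpha<\mathfrak c}$ form a weakly continuous convolution semigroup which is not
norm-continuous.

Let $\mathcal F$ be the set of continuous functions $f:K\to[0,1]$ with $f(0)=0$ and
$f(x+y)\leq f(x)+f(y)$. By the Stone--Weierstrass Theorem each continuous function on $K$
depends on only countably many coordinates, so $\mathcal F$ has cardinality $\mathfrak c$. List
$\mathcal F$ as $(f_\alpha)_{\alpha<\mathfrak c}$ with each function repeated $\mathfrak c$
times, and then replace $f_\alpha$ by $0$ unless it depends only on coordinates
$\beta<\alpha$. Countable subsets of $\mathfrak c$ are bounded, so every member of $\mathcal F$
still occurs. Put
\[
H=\{x\in K:x_\alpha\geq f_\alpha(x)\text{ for all }\alpha<\mathfrak c\}.
\]
This is a closed submonoid of $K$, by subadditivity. The map
$x\mapsto(x_\alpha-f_\alpha(x))_{\alpha<\mathfrak c}$ from $H$ to $K$ is continuous and fixes
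$0$. It is bijective because, for $y\in K$, the equations $x_\alpha=y_\alpha+f_\alpha(x)$ have a
unique solution by transfinite recursion. By compactness it is a homeomorphism.

Let $(\la_t)_{t\geq0}$ be a weakly continuous convolution semigroup of probability measures on
$H$. The function $\chi_\alpha:x\mapsto\exp(-x_\alpha)$ is continuous and multiplicative, so
$\la_t(\chi_\alpha)=\exp(-c_\alpha t)$ for some $c_\alpha\in[0,\infty)$. On $H$ we have
$f_\alpha(x)\leq\min\{x_\alpha,1\}\leq2(1-\chi_\alpha(x))$, so that
$\la_t(f_\alpha)\leq2c_\alpha t$. Therefore
\begin{equation}\label{linear}
\sup_{t>0}t^{-1}\la_t(f)<\infty,\quad f\in\mathcal F.
\end{equation}

Suppose that the semigroup is not norm-continuous. By Theorem~\ref{zerotwo} and inner
regularity, there are times $0<t_n\leq4^{-n}$ and compact sets $C_n\subset H\setminus\{0\}$ with
$\la_{t_n}(C_n)\geq1/2$. By compactness, for a suitable finite set of coordinates $I_n$ and
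constant $N_n>0$, the function
\[
g_n(x)=\min\Big\{1,N_n\sum_{\alpha\in I_n}x_\alpha\Big\}
\]
equals $1$ on $C_n$. Each $g_n$ lies in $\mathcal F$, and so does $f=\sum_{n\geq1}2^{-n}g_n$. But
$\la_{t_n}(f)\geq2^{-n-1}\geq2^{n-1}t_n$, contradicting~\eqref{linear}.
\end{proof}

Now let $\B$ be the full $C^*$-algebra of a locally compact group $G$, with its cocommutative
coproduct. Then $\B^*$ is the Fourier--Stieltjes algebra $B(G)$ under pointwise multiplication,
and the counit is isolated exactly when $G$ has Property~(T) (\cite{AkW}). On such a group,
continuous Hermitian conditionally positive-definite functions are known to be bounded
(see~\cite{AkW}). For those functions $\psi$, normalised to vanish at the identity,
$\exp(t\psi)$ has norm one in $B(G)$. Theorem~\ref{two} removes the positivity from this
statement.

\begin{prop}
Let $G$ have Property~\textup{(T)}, and let $\psi:G\to\bc$ be a continuous function such that
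$\{\exp(t\psi):0\leq t\leq1\}$ is a bounded subset of $B(G)$. If
$\liminf_{t\to0^+}\|\exp(t\psi)\|_{B(G)}<2$ then $\psi\in B(G)$; in particular $\psi$ is
bounded.
\end{prop}

\begin{proof}
The functions $\exp(t\psi)$ form a convolution semigroup of functionals on $\B$. As $t\to0^+$
they converge to the counit on the dense subspace $C_c(G)$, and so, by boundedness, on all of
$\B$. By Theorem~\ref{two} the semigroup is norm-continuous. It therefore has a bounded
generator, that is, $t^{-1}(\exp(t\psi)-1)$ converges in $B(G)$. The limit can only be $\psi$.
\end{proof}

\begin{rem}
Here too the constant is optimal. Let $G=SL_3(\bz)$, and take a strictly decreasing sequence of
subgroups $G_n$. There are uncountably many decreasing sequences of cosets $C_n$ of $G_n$, and
$G$ is countable, so one such sequence has empty intersection. The function
$\psi=-\sum_{n\geq1}1_{C_n}$ is then finite and unbounded. Indicator functions of cosets have
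norm one in $B(G)$, so
\[
\exp(t\psi)=1-\sum_{n\geq1}\big(\exp(-(n-1)t)-\exp(-nt)\big)1_{C_n}
\]
has norm at most $2$ for all $t\geq0$.
\end{rem}

\end{document}
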